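\documentclass[11pt,twoside,reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{{\mathcal W}}
\newcommand{\HH}{{\mathcal H}}

\begin{document}

\title[Ancient solutions and a nonlinear boundary condition]
{A Liouville theorem for ancient solutions \\
of the linear heat equation \\
with a nonlinear boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Quittner, the heat equation in the halfspace with the boundary
condition $\partial u/\partial\nu=u^q$ has no positive bounded entire solutions
if $q$ is subcritical. In the same range of $q$ we classify the positive ancient
solutions: unless they grow exponentially in the normal direction, they are time
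shifts of one explicit self-similar solution. Both the range of $q$ and the
growth restriction are sharp. Under a type~I bound the classification extends to
sign-changing solutions and to the critical exponent, and we also prove it for
the equation $(\partial_t-\Delta)^\sigma v=|v|^{q-1}v$, $0<\sigma<1$.
As an application we find the exact constants in the blow-up rate
in bounded domains.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{intro}

A solution of a parabolic problem is called ancient if it is defined for all
$t<T$, and entire if $T=\infty$. Such solutions appear as limits of rescalings
near a singularity. The nonexistence of entire solutions gives the order of
magnitude of the singularity, while a classification of ancient solutions also
gives the constants and the local shape. For the equation $u_t-\Delta u=u^p$ in
$\R^n$ with Sobolev subcritical $p$ both results are available.
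Quittner \cite{Q21} excluded positive entire solutions, and his result together
with the theorem of Merle and Zaag \cite{MZ98,MZ00} shows that positive ancient
solutions do not depend on $x$. Here we study ancient solutions of the problem
\begin{equation} \label{eq-u}
\left.\begin{aligned}
 u_t-\Delta u &=0 &\qquad&\hbox{in }\R^n_+\times(-\infty,T), \\
 u_\nu &= f(u):=|u|^{q-1}u &\qquad&\hbox{on }\partial\R^n_+\times(-\infty,T),
\end{aligned}\quad\right\}
\end{equation}
where $\R^n_+:=\{(x_1,x')\in\R\times\R^{n-1}:x_1>0\}$, $u_\nu=-u_{x_1}$
and $q>1$.

Set $q_S:=\infty$ if $n\le2$ and $q_S:=n/(n-2)$ if $n>2$.
Our starting point is \cite[Theorem~1]{Q24}: if $1<q<q_S$ and $T=\infty$, then
\eqref{eq-u} has no positive bounded classical solution.
For $T<\infty$ positive solutions do exist (cf.~\cite{FQ}). Set
\begin{equation} \label{kappa}
 \beta:=\frac\sigma{q-1},\qquad
 \kappa:=\Bigl(\frac{\Gamma(\beta+\sigma)}{\Gamma(\beta)}\Bigr)^{1/(q-1)},
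\end{equation}
where $\sigma:=1/2$ whenever we deal with the nonlinear boundary condition.
For every $\theta\geq T$ the function
$$ U_\theta(x,t):=\kappa^q\int_0^\infty\frac{e^{-x_1^2/(4\tau)}}{\sqrt{\pi\tau}}
 \,(\theta-t+\tau)^{-\beta-1/2}\,d\tau $$
solves \eqref{eq-u}. It is self-similar, and it equals $\kappa(\theta-t)^{-\beta}$
on the boundary. We prove that there are no other positive solutions
of subexponential growth.

\begin{theorem} \label{thm1}
Let $1<q<q_S$, $T\le\infty$, and let $u$ be a positive classical solution
of \eqref{eq-u}. Then $T<\infty$. If, in addition,
\begin{equation} \label{growth}
 \liminf_{x_1\to\infty}\frac{\log u(x_1,x_0',t_0)}{x_1}\le0
 \quad\hbox{for some }x_0'\in\R^{n-1}\hbox{ and some }t_0<T,
\end{equation}
then $u=U_\theta$ for some $\theta\geq T$.
\end{theorem}

Theorem~\ref{thm1} contains \cite[Theorem~1]{Q24}, which is used in its proof.
It fails for $q\geq q_S$, since positive bounded steady states then exist, see
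\cite{Hu,Har14}. Condition \eqref{growth} concerns a single ray at a single time,
and there is no $\lambda>0$ for which it can be replaced by $u\le Ce^{\lambda x_1}$,
see Remark~\ref{rem-sharp}. We deduce Theorem~\ref{thm1} from the next result,
which allows both sign changes and the critical exponent.

\begin{theorem} \label{thm2}
Let $q>1$, $(n-2)q\le n$ and $T<\infty$. If $u$ is a classical solution of
\eqref{eq-u} and $|u|\le M(T-t)^{-\beta}$ for some $M$, then $u=0$ or
$u=\pm U_\theta$ for some $\theta\geq T$.
\end{theorem}

The boundary values of such a solution satisfy the equation
\begin{equation} \label{eq-frac}
 (\partial_t-\Delta)^\sigma v=f(v)\qquad\hbox{in }\R^d\times(-\infty,T)
\end{equation}
with $\sigma=1/2$ and $d=n-1$, where
$$ (\partial_t-\Delta)^\sigma v(x,t):=\frac1{|\Gamma(-\sigma)|}\int_0^\infty
 \bigl(v(x,t)-e^{r\Delta}v(x,t-r)\bigr)\frac{dr}{r^{1+\sigma}}, $$
see \cite{ST}. Our proof works for all $\sigma\in(0,1)$. Following \cite{GOX}, we
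call $v$ a classical solution of \eqref{eq-frac} if
$v\in C^{2\sigma+\eps,\sigma+\eps/2}_{\rm loc}$ for some $\eps>0$, the equation holds
pointwise, and
\begin{equation} \label{tail}
 \int_{-\infty}^t\int_{\R^d}
 \frac{|\tilde v(\xi,\tau)|\,e^{-|x-\xi|^2/(4(t-\tau))}}{1+(t-\tau)^{d/2+1+\sigma}}
 \,d\xi\,d\tau<\infty\quad\hbox{for all }(x,t)\in\R^d\times\R
\end{equation}
whenever $\tilde v$ is the extension by zero of $v|_{\{t<T'\}}$ with $T'<T$.

\begin{theorem} \label{thm3}
Let $d\geq1$, $0<\sigma<1$, $q>1$, $T<\infty$, and let $v$ be a classical solution of
\eqref{eq-frac}. Assume one of the following conditions:
\begin{itemize}
\item[(i)] $(d-2\sigma)q\le d+2\sigma$ and $|v|\le M(T-t)^{-\beta}$ for some $M$;
\item[(ii)] $d\geq2$, $(d-2\sigma)q<d+2\sigma$ and $v\geq0$.
\end{itemize}
Then $v=0$ or $v=\pm\kappa(\theta-t)^{-\beta}$ for some $\theta\geq T$.
\end{theorem}

The closest earlier results, besides \cite{Q24}, are in two recent preprints.
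Guo, Ouyang and Xie \cite{GOX} showed that under assumption (ii) there are no
nontrivial entire solutions, bounded or not, and they proved a universal estimate.
For ancient solutions this estimate gives an upper bound but no classification.
We use it only to reduce case (ii) to case (i).
Sire, Wei, Wu and Ye \cite{SWWY} extended the theorems of Giga and Kohn \cite{GK85} to
\eqref{eq-frac}. Under assumption (i) they classified the self-similar solutions,
and they proved that $v=\pm\kappa(T-t)^{-\beta}$ provided
\begin{equation} \label{nondeg}
 \limsup_{t\to T}\,(T-t)^\beta|v(0,t)|>0.
\end{equation}
Theorem~\ref{thm3} removes assumption \eqref{nondeg}. In similarity variables,
\eqref{nondeg} forces the energy to be constant. Without it one has to determine
all orbits connecting $\pm\kappa$ to $0$, and this is the main task of the present
paper. To our knowledge it has not been done before for any $\sigma\in(0,1)$.

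The general scheme of the proof is that of Merle and Zaag \cite{MZ98,MZ00}: we
linearize at $\kappa$, separate the unstable and neutral modes as in \cite{FK,HV},
and move the center of the similarity variables. Since \eqref{eq-frac} is nonlocal in
time, the modes do not satisfy ordinary differential equations. We recover such
equations for a suitable average of the past of the solution
(Lemma~\ref{lem-Z}), and we control the nonlinear terms by a reverse H\"older
inequality for ancient solutions (Lemma~\ref{lem-RH}). The blow-up criteria of
\cite{MZ98,MZ00} are replaced by a compactness argument (Lemma~\ref{lem-sign}).

As an application consider the problem
\begin{equation} \label{eq-Om}
\left.\begin{aligned}
 u_t-\Delta u &=0 &\qquad&\hbox{in }\Omega\times(0,T), \\
 u_\nu &= u^q &\qquad&\hbox{on }\partial\Omega\times(0,T).
\end{aligned}\quad\right\}
\end{equation}
Under the assumptions of the next theorem, \cite[Theorem~2]{Q24} states that
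\begin{equation} \label{typeI}
 (T-t)^\beta u+(T-t)^{q\beta}|\nabla u|\le C(u)
 \qquad\hbox{in }\overline\Omega\times(T/2,T).
\end{equation}
We turn this bound into asymptotic equalities whose constants depend only on $q$.
We also show that $u$ asymptotically obeys an ordinary differential equation at
all boundary points where it is large. The corresponding results for
$u_t-\Delta u=u^p$ are due to Merle and Zaag \cite{MZ98,MZ00}.

\begin{theorem} \label{thm4}
Let $\Omega\subset\R^n$ be a smooth bounded domain, $1<q<q_S$, and let $u$ be a positive
classical solution of \eqref{eq-Om} with blow-up time $T<\infty$. Then
\begin{equation} \label{rate}
 \lim_{t\to T}(T-t)^\beta\|u(\cdot,t)\|_\infty=\kappa,\qquad
 \lim_{t\to T}(T-t)^{q\beta}\|\nabla u(\cdot,t)\|_\infty=\kappa^q.
\end{equation}
Moreover, along any sequence in $\partial\Omega\times(T/2,T)$ on which $u\to\infty$,
\begin{equation} \label{ode}
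 \frac{u_t}{u^{2q-1}}\to\beta\kappa^{2-2q},\qquad
 \frac{|\nabla_{\partial\Omega}u|}{u^q}\to0,
\end{equation}
where $\nabla_{\partial\Omega}$ is the tangential gradient.
\end{theorem}

\section{Proof of Theorems~\ref{thm1}--\ref{thm3}}
\label{sec-proof}

In Theorems~\ref{thm1} and~\ref{thm2} we may assume $n\geq2$, since for $n=1$ we can
add a dummy variable. The proof consists of seven steps.

\medskip
{\bf Step 1: Initial estimates.}
Let $u$ be a classical solution of \eqref{eq-u}, extended to $\R^n$ as an even function
of $x_1$, and set $v(x',t):=u(0,x',t)$. Then $u_t-\Delta u=2f(v)\delta_{\{x_1=0\}}$ in
the sense of distributions. The single layer potential
$$ S[g](x,t):=\int_0^\infty\frac{e^{-x_1^2/(4\tau)}}{\sqrt{\pi\tau}}\,
 e^{\tau\Delta_{x'}}g(x',t-\tau)\,d\tau $$
solves the same equation with $f(v)$ replaced by $g$.
If $g\geq0$, then $S[g]$ is nonincreasing in $|x_1|$.

\begin{lemma} \label{lem-bound}
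Let $1<q<q_S$, $T<\infty$ and $u>0$. Then
\begin{equation} \label{repr}
 u=S[v^q]+h,\qquad
 h(x,t)=\int_{\R^n}\cosh(x_1\xi_1)\,e^{x'\cdot\xi'+|\xi|^2t}\,d\mu(\xi),
\end{equation}
where $\mu$ is a nonnegative measure, and $v\le C(n,q)(T-t)^{-\beta}$.
\end{lemma}

\begin{proof}
Choose continuous functions $0\le\chi_i\nearrow1$ with compact supports in
$\R^{n-1}\times(-\infty,T)$. Then $h_i:=u-S[\chi_iv^q]$ solves the heat equation in
$\R^n\times(-\infty,T)$. The function $S[\chi_iv^q]$ vanishes for $t$ close to $-\infty$
and tends to zero as $|x|\to\infty$, so $h_i\geq0$ by the maximum principle.
Hence $h_i$ decreases to a nonnegative ancient solution $h=u-S[v^q]$ of the heat
equation. Every such solution has the form $\int e^{x\cdot\xi+|\xi|^2t}d\mu(\xi)$
with $\mu\geq0$, see \cite{LZ}. Since $h$ is even in $x_1$, we obtain \eqref{repr}.
Using $x\cdot\xi\le|\xi|^2(t'-t)+|x|^2/(4(t'-t))$ and $h(0,t')\le v(0,t')$, we infer
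\begin{equation} \label{harnack}
 u(x,t)\le v(x',t)+v(0,t')\,e^{|x|^2/(4(t'-t))},\qquad t<t'<T.
\end{equation}

Suppose that the bound for $v$ fails. Then there are solutions $u_i$, defined for
$t<T_i$, whose boundary values satisfy $v_i^{1/(2\beta)}\sqrt{T_i-t}>2i$ at some point.
We apply the doubling lemma \cite[Lemma~5.1]{PQS} to $v_i^{1/(2\beta)}$, with the
parabolic distance on $\R^{n-1}\times\R$. After a translation and a scaling
$u\mapsto\lambda^{2\beta}u(\lambda x,\lambda^2t)$ we may thus assume
$$ T_i>4i^2,\qquad v_i(0,0)=1,\qquad
 v_i\le4^\beta\ \hbox{ for }|x'|\le i,\ |t|\le i^2. $$
By \eqref{harnack} with $t'=i^2$, we have $u_i\le3\cdot4^\beta$ for $|x|\le i$,
$|t|\le i^2/2$. Standard parabolic estimates \cite{Lieb} show that a subsequence converges to a
bounded nonnegative entire classical solution of \eqref{eq-u} which equals $1$ at $(0,0)$.
It is positive by the strong maximum principle, the Hopf lemma and the uniqueness of
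bounded solutions. This contradicts \cite[Theorem~1]{Q24}.
\end{proof}

Lemma~\ref{lem-bound} reduces Theorem~\ref{thm1} to Theorem~\ref{thm2}.
Indeed, if $T=\infty$, then the lemma applies with every finite $T$ and gives $v=0$,
which is impossible by the Hopf lemma. Let $T<\infty$ and assume \eqref{growth}.
If $\mu(\{|\xi_1|\geq\lambda\})>0$ for some $\lambda>0$, then
$u(x_1,x_0',t_0)\geq ce^{\lambda x_1}$ with $c>0$, contrary to \eqref{growth}.
Hence $h$ does not depend on $x_1$, and \eqref{repr} yields
$u(x,t)\le v(x',t)\le C(T-t)^{-\beta}$.

Similarly, case (ii) of Theorem~\ref{thm3} reduces to case (i).
For $d,q$ as in (ii), \cite[Theorem~1.2]{GOX} states the following: if a function
$\tilde v\geq0$ in $L^1_{\rm loc}(\R^{d+1})$ satisfies \eqref{tail} and is a classical
solution in a proper open subset of $\R^{d+1}$, then $\tilde v\le C(d,\sigma,q)\varrho^{-2\beta}$ in
that set, where $\varrho$ is the parabolic distance to its complement.
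Taking the set $\{t<T'\}$ and letting $T'\to T$, we get $v\le C(T-t)^{-\beta}$.

\medskip
{\bf Step 2: An integral equation and the plan of the proof.}
Set
$$ G(x,t):=\frac{t^{\sigma-1}}{\Gamma(\sigma)}\,\frac{e^{-|x|^2/(4t)}}{(4\pi t)^{d/2}}
 \quad\hbox{for }t>0,\qquad G(x,t):=0\quad\hbox{for }t\le0. $$
Notice that the inequality $(d-2\sigma)q\le d+2\sigma$ is equivalent to
\begin{equation} \label{subcrit}
 d\le4\beta+2\sigma.
\end{equation}
We may assume $T=0$. It suffices to prove the following statement.

\begin{proposition} \label{prop}
Let $d\geq1$, $0<\sigma<1$ and $q>1$ satisfy \eqref{subcrit}. Let $v$ be continuous,
$|v|\le M|t|^{-\beta}$ and
\begin{equation} \label{eq-int}
 v=G*f(v)\qquad\hbox{in }\R^d\times(-\infty,0).
\end{equation}
Then $v=0$ or $v=\pm\kappa(\theta-t)^{-\beta}$ for some $\theta\geq0$.
\end{proposition}

In fact, let $u$ be as in Theorem~\ref{thm2}. Since $q\beta=\beta+1/2$, the function
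$u-S[f(v)]$ is bounded by $C|t|^{-\beta}$. It solves the heat equation in
$\R^n\times(-\infty,0)$, so it vanishes. Setting $x_1=0$ we obtain \eqref{eq-int} with
$\sigma=1/2$, $d=n-1$, and Proposition~\ref{prop} gives $u=S[f(v)]\in\{0,\pm U_\theta\}$.

Next let $v$ be as in Theorem~\ref{thm3}(i). Fix $T'<0$ and let $v_\eps$, $g_\eps$ be
space-time mollifications of $v$, $f(v)$ with small $\eps$. For $t\le T'$ we have
$(\partial_t-\Delta)^\sigma v_\eps=g_\eps$. We also have
$(\partial_t-\Delta)^\sigma(G*g_\eps)=g_\eps$; this is Marchaud's inversion formula for
the fractional integral \cite[\S6]{SKM}, applied to the function
$r\mapsto e^{r\Delta}g_\eps(x,t-r)=O((1+r)^{-\beta-\sigma})$.
Thus $D:=v_\eps-G*g_\eps$ solves $(\partial_t-\Delta)^\sigma D=0$ for $t\le T'$,
has bounded derivatives, and tends to zero uniformly as $t\to-\infty$.
If $\sup D>0$, then a limit of spatial translates of $D$ has the same properties and
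attains a positive maximum, at which $(\partial_t-\Delta)^\sigma$ of this limit is
positive. This is a contradiction, and the same applies to $-D$.
Hence $D=0$, and \eqref{eq-int} follows as $\eps\to0$.

To prove Proposition~\ref{prop} we pass to similarity variables $w(y,s)$. In Step~4 we
show that a nontrivial solution tends to $\pm\kappa$ as $s\to-\infty$. The linearization
at $\kappa$ has three nondecaying modes: constant, linear and quadratic in $y$ (Step~5).
If the constant mode is not negligible, then the solution is one of the explicit ones.
Moreover, this mode can never be significantly positive (Step~6). In Step~7 we use the
last fact for all nearby centers of the similarity variables, and this excludes the
other two modes.

\medskip
{\bf Step 3: Notation and auxiliary results.}
We assume $M\geq\kappa$. Unless stated otherwise, $C,c>0$ depend only on $d,\sigma,q,M$.
Let $d\gamma:=(4\pi)^{-d/2}e^{-|y|^2/4}dy$. By $\|\cdot\|_p$ we denote the norm in
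$L^p(\gamma)$, and by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ the norm and the
scalar product in $L^2(\gamma)$. The Ornstein--Uhlenbeck semigroup
$$ P_rg(y):=\int_{\R^d}g\bigl(e^{-r/2}y+\sqrt{1-e^{-r}}\,\zeta\bigr)\,d\gamma(\zeta) $$
is contractive in each $L^p(\gamma)$, and Nelson's inequality \cite{N} says that
\begin{equation} \label{nelson}
 \|P_rg\|_{\tilde p}\le\|g\|_p\qquad\hbox{if }\ 1<p\le\tilde p\le1+e^r(p-1).
\end{equation}
The space $L^2(\gamma)$ is the orthogonal sum of the spaces $\HH_k$, $k\geq0$, of Hermite
polynomials of degree $k$, and $P_r=e^{-kr/2}$ on $\HH_k$. We write $g_k$ for the
component of $g$ in $\HH_k$; then $\|\nabla g\|^2=\sum_k\frac k2\|g_k\|^2$.

The operators $a_i:=\sqrt2\,\partial_i$ and their adjoints
$a_i^*=\sqrt2(y_i/2-\partial_i)$ satisfy $[a_i,a_j^*]=\delta_{ij}$.
The operator $\Lambda:=\sum a_i^*a_i$ equals $k$ on $\HH_k$, and
$A:=\sum a_i^2=2\Delta$ maps $\HH_{k+2}$ to $\HH_k$. On polynomials we have
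\begin{equation} \label{ladder}
 y\cdot\nabla=\Lambda+A,\qquad \tfrac12|y|^2-d=2\Lambda+A+A^*,\qquad
 AA^*-A^*A=4\Lambda+2d.
\end{equation}
By the last identity, $\|A|_{\HH_{k+2}}\|^2=\|A|_{\HH_k}\|^2+4k+2d$.
Since $A=0$ on $\HH_0$ and $\HH_1$, induction gives
\begin{equation} \label{normA}
 \|Ag\|^2\le(k+2)(k+d)\|g\|^2,\qquad g\in\HH_{k+2}.
\end{equation}

For $J\in L^1(0,\infty)$ and a bounded function $g=g(y,s)$ set
$$ (J\star g)(s):=\int_0^\infty J(r)P_rg(s-r)\,dr,\qquad
 \widehat J(\lambda):=\int_0^\infty e^{-\lambda r}J(r)\,dr. $$
Then $J\star(\tilde J\star g)=(J*\tilde J)\star g$. The operator $g\mapsto J\star g$
commutes with shifts in $s$ and with the transformations
\begin{equation} \label{shift}
 g(y,s)\mapsto g(y+e^{s/2}\xi,s),\qquad\xi\in\R^d.
\end{equation}
Set $w(y,s):=|t|^\beta v(y\sqrt{|t|},t)$, where $s=-\log|t|$. Writing the earlier time in
\eqref{eq-int} as $te^r$, we see that \eqref{eq-int} is equivalent to
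\begin{equation} \label{eq-w}
 w=K\star f(w),\qquad K(r):=\frac{e^{-\beta r}(1-e^{-r})^{\sigma-1}}{\Gamma(\sigma)}.
\end{equation}
Since $\sigma<1$, the binomial series gives $K(r)=\sum_{j\geq0}b_je^{-\beta_jr}$ with
$b_j>0$ and $\beta_j:=\beta+j$. Hence
$$ \widehat K(\lambda)=\frac{\Gamma(\beta+\lambda)}{\Gamma(\beta+\sigma+\lambda)}
 =\sum_{j\geq0}\frac{b_j}{\beta_j+\lambda}. $$
This function decreases to zero on $[0,\infty)$ and, since $q\beta=\beta+\sigma$,
\begin{equation} \label{K1}
 \widehat K(0)=\kappa^{1-q},\qquad \alpha\widehat K(1)=1,\quad\hbox{where }\
 \alpha:=f'(\kappa)=q\kappa^{q-1}.
\end{equation}
Let $\W$ be the set of all continuous solutions of \eqref{eq-w} in $\R^d\times\R$ with
$|w|\le M$. It is invariant under shifts in $s$, under \eqref{shift} and under
$w\mapsto-w$.

\begin{lemma} \label{lem-comp}
Each $w\in\W$ is locally Lipschitz continuous, $|\nabla w|\le C$ and $|w_s|\le C(1+|y|)$.
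The set $\W$ is compact with respect to locally uniform convergence.
\end{lemma}

\begin{proof}
Using a smooth cut-off in time, write $G=G^1+G^2$, where
$qM^{q-1}\|G^1\|_{L^1(\R^{d+1})}\le1/2$ and $G^2(\cdot,\tau)=0$ for small $\tau$. Then
$\int(|\nabla G^2|+|G^2_\tau|)(x,\tau)\,dx\le C\tau^{\sigma-1}$. If $t\le-1$, then
$|f(v(\cdot,t-\tau))|\le M^q(1+\tau)^{-\beta-\sigma}$, so the first derivatives of
$G^2*f(v)$ are bounded by $C$ for $t\le-1$. Given $\xi\in\R^d$ and $\tau\geq0$, the number
$D:=\sup_{x,\,t\le-1}|v(x+\xi,t-\tau)-v(x,t)|$ therefore satisfies
$D\le D/2+C(|\xi|+\tau)$. This proves the estimates for $s\in[-1,0]$, hence for all $s$
by shift invariance. Compactness follows from the Arzel\`a--Ascoli theorem and
dominated convergence in \eqref{eq-w}.
\end{proof}

\begin{lemma} \label{lem-RH}
Let $D$ be bounded and continuous in $\R^d\times(-\infty,s]$, and $|D|\le C_0K\star|D|$ there.
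Then $\sup_{s'\le s}\|D(s')\|_6\le C\sup_{s'\le s}\|D(s')\|$, where $C$ depends only on
$C_0$ and $K$.
\end{lemma}

\begin{proof}
Set $N_p:=\sup_{s'\le s}\|D(s')\|_p<\infty$ and fix $\eps>0$ with $C_0\int_0^\eps K\le1/2$.
Let $p\geq2$ and $\tilde p:=1+e^\eps(p-1)$. We use the contractivity of $P_r$ for $r<\eps$
and \eqref{nelson} for $r\geq\eps$, and obtain
$N_{\tilde p}\le\frac12N_{\tilde p}+C_0\widehat K(0)N_p$.
Starting with $p=2$, we exceed the exponent $6$ after finitely many steps.
\end{proof}

{\bf Step 4: The limit as $s\to-\infty$.}
The two lemmas in this step are essentially contained in \cite{SWWY}, and the use of
Hermite expansions in the Pohozaev identity of \cite{GK85} is an idea of that paper.
We include short proofs in our setting.

\begin{lemma} \label{lem-steady}
If $w\in\W$ does not depend on $s$, then $w\in\{0,\pm\kappa\}$.
\end{lemma}

\begin{proof}
By \eqref{eq-w}, $f(w)_k=m_kw_k$, where $m_k:=1/\widehat K(k/2)$. We have
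$$ \frac{m_{k+2}}{m_k}=\frac{k+2\beta+2\sigma}{k+2\beta},\qquad
 qm_k-m_{k+2}=(q-1)\frac{km_k}{k+2\beta}. $$
Integrating the divergence of $y|w|^{q+1}e^{-|y|^2/4}$ and using \eqref{ladder} we get
$$ \begin{aligned}
0&=\bigl\langle f(w),(q+1)y\cdot\nabla w-(\tfrac12|y|^2-d)w\bigr\rangle \\
 &=\sum_{k\geq0}m_k\bigl\langle w_k,(q-1)kw_k+qAw_{k+2}-A^*w_{k-2}\bigr\rangle \\
 &=(q-1)\sum_{k\geq1}km_k\Bigl(\|w_k\|^2+\frac{\langle w_k,Aw_{k+2}\rangle}{k+2\beta}\Bigr),
\end{aligned} $$
where $w_{-1}=w_{-2}=0$. All series converge absolutely by \eqref{normA}, since the
gradients of $w$ and $f(w)$ are bounded. Set $\ell_k:=\sqrt{km_k}\,\|w_k\|$.
Then \eqref{normA} implies
$$ \sum_{k\geq1}\ell_k^2\le\sum_{k\geq1}\omega_k\ell_k\ell_{k+2},\qquad
 \omega_k:=\Bigl(\frac{k(k+d)}{(k+2\beta)(k+2\beta+2\sigma)}\Bigr)^{1/2}. $$
By \eqref{subcrit}, $\omega_k<1$, so the right-hand side is at most
$\sum_{k\geq1}\frac{1+\omega_k}2\ell_k^2$, and $\ell_k=0$ for all $k\geq1$.
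Thus $w$ is a constant and $w=\kappa^{1-q}f(w)$.
\end{proof}

\begin{lemma} \label{lem-limit}
If $w\in\W$ and $w\ne0$, then $w(s)$ converges in $L^2(\gamma)$ to $\kappa$ or to $-\kappa$
as $s\to-\infty$.
\end{lemma}

\begin{proof}
Set $W^j(s):=\int_0^\infty e^{-\beta_jr}P_rf(w(s-r))\,dr$, so that $w=\sum_jb_jW^j$.
Lemma~\ref{lem-comp} gives $\|W^j\|+\|\nabla W^j\|+\|W^j_s\|\le C/\beta_j$.
Since $\sum b_j/\beta_j<\infty$, the energy
$$ E(s):=\frac12\sum_{j\geq0}b_j\bigl(\|\nabla W^j(s)\|^2+\beta_j\|W^j(s)\|^2\bigr)
 -\frac1{q+1}\int|w(s)|^{q+1}\,d\gamma $$
is bounded. For fixed $s$ it depends continuously on $w\in\W$, by dominated convergence and the
estimate $\|\nabla P_rg\|\le r^{-1/2}\|g\|$. We have
$(W^j_k)'+(\beta_j+k/2)W^j_k=f(w)_k$. Multiplying by $b_j(W^j_k)'$, integrating,
and summing over $k$ and $j$, we obtain
\begin{equation} \label{energy}
 E(s_1)-E(s_2)=\sum_{j\geq0}b_j\int_{s_1}^{s_2}\|W^j_s\|^2\,ds.
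\end{equation}
In particular $\int_\R\|W^j_s\|^2ds<\infty$ for each $j$. Therefore every limit of the shifts
$w(\cdot,\cdot+s_i)$ with $s_i\to\pm\infty$ is independent of $s$, and it belongs to
$\{0,\pm\kappa\}$ by Lemma~\ref{lem-steady}. By compactness and continuity in $s$,
$w(s)$ has limits in $L^2(\gamma)$ as $s\to\pm\infty$, and $E(s)$ tends to their energies.
The energy of $0$ is $0$, and that of $\pm\kappa$ is
$(\frac12-\frac1{q+1})\kappa^{q+1}>0$. If $w(s)\to0$ as $s\to-\infty$, then
$E(-\infty)=0\le E(+\infty)$. By \eqref{energy}, $w$ is then independent of $s$, so $w=0$.
\end{proof}

{\bf Step 5: Differential equations for the modes.}
Given any $w\in\W$, set
$$ z:=w-\kappa,\qquad g:=f(w)-f(\kappa),\qquad F:=g-\alpha z,\qquad
 N(s):=\sup_{s'\le s}\|z(s')\|. $$
Then $z=K\star g$ and $|g|\le C|z|$. Since $z$ is bounded and $f$ is smooth near $\kappa$, we
also have $|F|\le Cz^2$ and $|F-\frac12f''(\kappa)z^2|\le C|z|^3$.
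Lemma~\ref{lem-RH} shows that, at every time $s$,
\begin{equation} \label{estF}
 \|z\|_6\le CN,\qquad\|F\|\le CN^2,\qquad\|F-\tfrac12f''(\kappa)z^2\|\le CN^3.
\end{equation}

For $J\in L^1(0,\infty)$ let $J^\sharp(r):=\int_r^\infty e^{r-\tau}J(\tau)\,d\tau$. Then
$J^\sharp\in L^1(0,\infty)$ and
\begin{equation} \label{sharp}
 (J^\sharp)'=J^\sharp-J,\qquad J^\sharp(0)=\widehat J(1),\qquad
 (\lambda-1)\widehat{J^\sharp}(\lambda)=\widehat J(1)-\widehat J(\lambda).
\end{equation}
We define
$$ Z:=c_0K^\sharp\star g,\qquad\hbox{where }\
 c_0:=\widehat K(1)/\widehat{K^\sharp}(1)>0, $$
and set $c_1:=c_0/\alpha$. The component $Z_0(s)$ is a real number.

\begin{lemma} \label{lem-Z}
For every $w\in\W$ we have
\begin{equation} \label{ODE}
 Z_k'=\bigl(1-\tfrac k2\bigr)Z_k+c_1F_k,\qquad k\geq0,
\end{equation}
\begin{equation} \label{error}
 \|Z\|\le CN,\qquad\|z-Z\|+\|Z-Z_0-Z_1-Z_2\|\le CN^2.
\end{equation}
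\end{lemma}

\begin{proof}
We differentiate
$Z_k(s)=c_0\int_{-\infty}^sK^\sharp(s-\tau)e^{-k(s-\tau)/2}g_k(\tau)\,d\tau$.
By \eqref{sharp} and \eqref{K1}, $Z_k'=(1-\frac k2)Z_k+c_0(g_k/\alpha-z_k)$, which is
\eqref{ODE}. The bound $\|Z\|\le CN$ is obvious. For $k\geq3$ the boundedness of $Z_k$ and
\eqref{ODE} give $Z_k(s)=c_1\int_0^\infty e^{(1-k/2)r}F_k(s-r)\,dr$, hence
$$ \|(Z-Z_0-Z_1-Z_2)(s)\|\le c_1\int_0^\infty e^{-r/2}\|F(s-r)\|\,dr\le CN^2(s). $$

It remains to estimate $z-Z=J\star g$, where $J:=K-c_0K^\sharp$. Since $\widehat J(1)=0$ and
$\alpha\widehat K(1)=1$, \eqref{sharp} shows that, for $\operatorname{Re}\lambda\geq0$,
$\lambda\ne1$,
\begin{equation} \label{factor}
 \widehat J-2\widehat{J^\sharp}=\frac{\lambda+1}{\lambda-1}\,\widehat J,\qquad
 \Phi:=1-\alpha\widehat K+2\alpha\widehat{K^\sharp}
 =\frac{\lambda+1}{\lambda-1}\,(1-\alpha\widehat K).
\end{equation}
In addition,
$$ \Phi(\lambda)=\alpha(\lambda+1)\widehat{K^\sharp}(\lambda)
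 =\alpha(\lambda+1)\sum_{j\geq0}\frac{b_j}{(\beta_j+1)(\beta_j+\lambda)}\ne0
 \quad\hbox{if }\operatorname{Re}\lambda\geq0, $$
since each term of the series has positive real part. The Paley--Wiener theorem
\cite[Chapter~2, Theorem~4.1]{GLS} says that if $L\in L^1(0,\infty)$ and $1+\widehat L$ has no
zeros in $\{\operatorname{Re}\lambda\geq0\}$, then $(1+\widehat L)^{-1}-1$ is the Laplace
transform of a function in $L^1(0,\infty)$. Consequently there is $R\in L^1(0,\infty)$ with
$\widehat R=(\widehat J-2\widehat{J^\sharp})/\Phi$. By \eqref{factor},
$\widehat J=\widehat R(1-\alpha\widehat K)$, that is, $J=R-\alpha R*K$. Therefore
$$ z-Z=R\star(g-\alpha K\star g)=R\star F, $$
and \eqref{estF} yields $\|z-Z\|\le CN^2$.
\end{proof}

Set $X(s):=\sup_{s'\le s}\max_{k\le2}\|Z_k(s')\|$. The functions $N$ and $X$ are continuous and
nondecreasing. By \eqref{error}, $N\le3X+CN^2$, so there is $\eta_0>0$, independent of $w$,
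such that
\begin{equation} \label{NX}
 X\le CN,\qquad\hbox{and}\qquad N\le4X\ \hbox{ whenever }\ N\le\eta_0.
\end{equation}

\medskip
{\bf Step 6: The constant mode.}
We first identify the solutions which approach $\kappa$ quickly.

\begin{lemma} \label{lem-fast}
Let $w\in\W$ and $N(s)=O(e^{3s/4})$ as $s\to-\infty$. Then
$w=\kappa(1+\theta e^s)^{-\beta}$ for some $\theta\geq0$, and $Z_0\le0$.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $w$. By \eqref{estF} and \eqref{ODE},
$$ \bigl(e^{-(1-k/2)s}Z_k\bigr)'=O(e^{(1+k)s/2}),\qquad k=0,1,2. $$
Thus $e^{-(1-k/2)s}Z_k$ has a limit as $s\to-\infty$. For $k=1,2$ the limit is zero, because
$Z_k=O(e^{3s/4})$. For $k=0$ we denote it by $-\beta\kappa\theta$, where $\theta\in\R$.
Integrating and using \eqref{error}, we obtain
$\|z(s)+\beta\kappa\theta e^s\|=O(e^{3s/2})$.

The function $\tilde w(s):=\kappa(1+\theta e^s)^{-\beta}$ corresponds to
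$v=\kappa(\theta-t)^{-\beta}$, so it solves \eqref{eq-w} on the interval
$I:=\{s:1+\theta e^s>0\}$. Fix $s_1\in I$ and consider $s\le s_1$. Set $D:=w-\tilde w$ and
$$ Y(s):=\sup_{s'\le s}e^{-3s'/2}\|D(s')\|<\infty. $$
Since $D=K\star(f(w)-f(\tilde w))$, we have $|D|\le CK\star|D|$, and Lemma~\ref{lem-RH} gives
$\|D(s')\|_4\le Ce^{3s'/2}Y(s)$ for $s'\le s$. Moreover,
$$ |f(w)-f(\tilde w)|\le\bigl(\alpha+C|z|+C|\tilde w-\kappa|\bigr)|D|. $$
H\"older's inequality and \eqref{estF} now imply
$$ Y(s)\le(\alpha+Ce^{3s/4})\,\widehat K(3/2)\,Y(s). $$
As $\alpha\widehat K(3/2)<1$, we have $D(s)=0$ for $s$ close to $-\infty$. Hence
$Y_\lambda:=\sup_{s\le s_1}e^{-\lambda s}\|D(s)\|$ is finite for each $\lambda>0$, and
$Y_\lambda\le C\widehat K(\lambda)Y_\lambda$. Taking $\lambda$ large we get $D=0$ for $s\le s_1$.
Thus $w=\tilde w$ on $I$, and the boundedness of $w$ forces $\theta\geq0$.
Finally, $g\le0$ and $K^\sharp>0$, so $Z_0\le0$.
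\end{proof}

\begin{lemma} \label{lem-cone}
For each $\delta\in(0,1)$ there is $\eta=\eta(\delta)\in(0,\eta_0]$ with the following
property. If $w\in\W$, $s_0<s_1$, $N(s_1)\le\eta$ and $|Z_0(s_0)|>\delta X(s_0)$, then
$$ |Z_0|>\delta X,\qquad|Z_0|'\geq\tfrac34|Z_0|,\qquad
 N(s)\le C\delta^{-1}e^{3(s-s_1)/4}\qquad\hbox{on }[s_0,s_1]. $$
\end{lemma}

\begin{proof}
By \eqref{estF} and \eqref{NX} we can choose $\eta$ so that $c_1\|F\|\le\delta X/4$ whenever
$N\le\eta$. As long as $|Z_0|>\delta X$ and $s\le s_1$, \eqref{ODE} gives
$|Z_0|'\geq\frac34|Z_0|$ and
$$ \delta\|Z_k'\|\le\tfrac34\delta X\le|Z_0|',\qquad k=1,2. $$
Therefore the functions $|Z_0|$ and $|Z_0|-\delta\|Z_k\|$, $k=0,1,2$, are nondecreasing there.
It follows that
$$ |Z_0(s)|-\delta\|Z_k(s')\|\geq|Z_0(s_0)|-\delta X(s_0)>0,\qquad k=0,1,2, $$
both for $s'\in[s_0,s]$ and for $s'\le s_0$. Thus $|Z_0|-\delta X$ does not drop below its
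value at $s_0$, and the first two inequalities hold on the whole interval $[s_0,s_1]$.
They imply
$N(s)\le4\delta^{-1}|Z_0(s)|\le4\delta^{-1}|Z_0(s_1)|e^{3(s-s_1)/4}$.
\end{proof}

\begin{lemma} \label{lem-sign}
For each $\delta\in(0,1)$ there is $\eta'>0$ such that $Z_0(s)\le\delta X(s)$ whenever
$w\in\W$ and $N(s)\le\eta'$.
\end{lemma}

\begin{proof}
Otherwise there are $w^i\in\W$ and $s_i$ such that the corresponding functions satisfy
$N^i(s_i)\to0$ and $Z^i_0(s_i)>\delta X^i(s_i)$. Let $\eta=\eta(\delta)$ and let $i$ be large.
By Lemma~\ref{lem-cone}, $Z^i_0$ is positive and grows exponentially for $s\geq s_i$, as long as
$N^i\le\eta$. Since $Z^i_0$ is bounded, $N^i$ reaches the value $\eta$. After a shift in $s$ we
may assume $N^i(0)=\eta$ and $s_i<0$. Lemma~\ref{lem-cone}, \eqref{NX} and the monotonicity of
$N^i$ give
$$ Z^i_0(0)\geq\delta\eta/4,\qquad
 N^i(s)\le C\delta^{-1}e^{3s/4}+N^i(s_i)\quad\hbox{for all }s\le0. $$
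By Lemma~\ref{lem-comp} a subsequence of $\{w^i\}$ converges to some $w\in\W$.
By dominated convergence, this limit satisfies $Z_0(0)\geq\delta\eta/4$ and
$N(s)\le C\delta^{-1}e^{3s/4}$ for $s\le0$. This contradicts Lemma~\ref{lem-fast}.
\end{proof}

{\bf Step 7: The linear and quadratic modes.}
Let $w\in\W$, $w\ne0$. By Lemma~\ref{lem-limit} we may assume, after a change of sign, that
$N(s)\to0$ as $s\to-\infty$. All asymptotic relations below refer to $s\to-\infty$.
If $N(s)=O(e^{3s/4})$, then Lemma~\ref{lem-fast} gives the conclusion of Proposition~\ref{prop}.
Assume that this estimate fails. Then $N>0$ everywhere, and
\begin{equation} \label{Z0small}
 Z_0=o(N).
\end{equation}
Indeed, otherwise there is $\delta\in(0,1)$ such that Lemma~\ref{lem-cone} applies with a fixed
$s_1$ and with a sequence of times $s_0\to-\infty$, and this gives $N(s)=O(e^{3s/4})$.

Write
$$ Z_1=p(s)\cdot y,\qquad Z_2=y\cdot Q(s)y-2\operatorname{tr}Q(s), $$
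where $p(s)\in\R^d$, $Q(s)$ is a symmetric matrix and $|p|+|Q|\le CN$.
Fix $s$ and $|\xi|\le1$, and consider the solution
$\tilde w(y,s'):=w(y+e^{(s'-s)/2}\xi,s')$, which belongs to $\W$.
Let $\tilde N,\tilde Z$ be the corresponding functions. The Cauchy--Schwarz inequality gives
\begin{equation} \label{CM}
 \int|\varphi(y+\zeta)|\,d\gamma(y)
 =\int|\varphi(y)|\,e^{y\cdot\zeta/2-|\zeta|^2/4}\,d\gamma(y)\le C\|\varphi\|,
 \qquad|\zeta|\le1.
\end{equation}
Taking $\varphi=z^2(s')$, $s'\le s$, and using \eqref{estF}, we get $\tilde N(s)\le CN(s)$.
Since $\tilde Z(y,s)=Z(y+\xi,s)$, \eqref{CM} and \eqref{error} also give
$$ \tilde Z_0(s)=\int Z(y+\xi,s)\,d\gamma(y)=Z_0(s)+p(s)\cdot\xi+\xi\cdot Q(s)\xi+O(N^2(s)), $$
uniformly in $\xi$. Lemma~\ref{lem-sign} applied to $\tilde w$, together with \eqref{NX} and
\eqref{Z0small}, now shows that
\begin{equation} \label{key}
 \sup_{|\xi|\le1}\,(p\cdot\xi+\xi\cdot Q\xi)=o(N).
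\end{equation}
In particular, $\eps|p|\le C\eps^2N+o(N)$ for each $\eps\in(0,1)$, hence $p=o(N)$.
Then \eqref{key} shows that the positive parts of the eigenvalues of $Q$ are $o(N)$.
By \eqref{error} and \eqref{Z0small},
\begin{equation} \label{neutral}
 \|z-Z_2\|=o(N).
\end{equation}

Set $H(y):=|y|^2-2d\in\HH_2$ and $\psi(s):=-\langle Z_2(s),H\rangle=-8\operatorname{tr}Q(s)$.
The information on the eigenvalues of $Q$ gives
\begin{equation} \label{psi}
 c\|Z_2\|-o(N)\le\psi\le C\|Z_2\|.
\end{equation}
By \eqref{estF} and \eqref{neutral},
$|\langle z^2-Z_2^2,H\rangle|\le\|z-Z_2\|\,\|z+Z_2\|_4\|H\|_4=o(N^2)$, and by \eqref{ladder},
$$ \langle Z_2^2,H\rangle=2\langle Z_2,(2\Lambda+A+A^*)Z_2\rangle=8\|Z_2\|^2. $$
Consequently, \eqref{ODE} and \eqref{estF} imply
\begin{equation} \label{psiprime}
 \psi'=-c_1\langle F,H\rangle=-4c_1f''(\kappa)\|Z_2\|^2+o(N^2).
\end{equation}

By \eqref{neutral} and \eqref{psi}, $\sup_{s'\le s}\psi(s')\geq cN(s)>0$ for all $s$ close to
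$-\infty$. Since $\psi(-\infty)=0$, this supremum is attained at some $s^*\le s$.
Then $\psi(s^*)=\sup_{s'\le s^*}\psi(s')$, so that $\psi'(s^*)\geq0$ and $\psi(s^*)\geq cN(s^*)$.
The last inequality and \eqref{psi} give $\|Z_2(s^*)\|\geq cN(s^*)$. As $f''(\kappa)>0$,
\eqref{psiprime} yields $\psi'(s^*)<0$ if $s$ is close enough to $-\infty$.
This contradiction proves Proposition~\ref{prop} and Theorems~\ref{thm1}--\ref{thm3}.
\qed

\begin{remark} \label{rem-sharp} \rm
To see that \eqref{growth} is sharp, fix $\lambda>0$ and choose $T$ with
$2^qe^{(q-1)\lambda^2T}\le\lambda\sqrt q$. Then $2e^{\lambda^2t}$ is a supersolution of
$$ v(t)=e^{\lambda^2t}+\int_0^\infty\frac{v^q(t-\tau)}{\sqrt{\pi\tau}}\,d\tau,\qquad t<T, $$
and monotone iteration gives a continuous solution with
$e^{\lambda^2t}\le v\le2e^{\lambda^2t}$. The function
$u:=e^{\lambda^2t}\cosh(\lambda x_1)+S[v^q]$ is a positive classical solution of \eqref{eq-u}.
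It satisfies $u\le Ce^{\lambda x_1}$ and it differs from all $U_\theta$.
We do not know whether all positive solutions which violate \eqref{growth}
are independent of $x'$.
\end{remark}

\section{Proof of Theorem~\ref{thm4}}
\label{sec-appl}

In this section $\sigma=1/2$ and the constants may depend on $\Omega$ and $u$.
Set $m(x,t):=(T-t)^\beta u(x,t)$.

\medskip
{\bf Step 1: Limits of rescaled solutions.}
Given $x_i\in\overline\Omega$ and $r_i\to0$, consider
\begin{equation} \label{resc}
 u_i(x,t):=r_i^{2\beta}u(x_i+r_ix,T+r_i^2t).
\end{equation}
By \eqref{typeI}, $0<u_i\le C|t|^{-\beta}$. Parabolic estimates up to the boundary \cite{Lieb}
show that a subsequence converges locally uniformly for $t<0$, together with $\nabla u_i$ and
$\partial_tu_i$. If $\operatorname{dist}(x_i,\partial\Omega)/r_i\to\infty$, then the limit
solves the heat equation in $\R^n\times(-\infty,0)$ and is bounded by $C|t|^{-\beta}$, so it
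is zero. If this quotient is bounded, then after a rigid motion the limit solves
\eqref{eq-u} with $T=0$, and by Theorem~\ref{thm2} it equals $0$ or $U_\theta$ with
$\theta\geq0$.

The functions $U_\theta$ are nonincreasing in $x_1$, and they satisfy $U_\theta\le\kappa$ and
$|\nabla U_\theta|\le\kappa^q$ at $t=-1$. On the boundary they are independent of $x'$ and solve
$U_t=\beta\kappa^{2-2q}U^{2q-1}$. Arguing by contradiction with $r_i=\sqrt{T-t_i}$, we obtain
the following relations as $t\to T$. Uniformly in $x\in\overline\Omega$,
\begin{equation} \label{upper}
 m\le\kappa+o(1),\quad(T-t)^{q\beta}|\nabla u|\le\kappa^q+o(1),\quad
 m(x,t)\le m(\bar x,t)+o(1),
\end{equation}
where $\bar x$ is any point of $\partial\Omega$ nearest to $x$. Uniformly on $\partial\Omega$,
\begin{equation} \label{mode}
 (T-t)m_t=-\beta m\bigl(1-(m/\kappa)^{2q-2}\bigr)+o(1),\qquad
 \sqrt{T-t}\,|\nabla_{\partial\Omega}m|=o(1).
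\end{equation}

\medskip
{\bf Step 2: A local bound.}
The next lemma is a scale invariant form of the nondegeneracy of blow-up
(cf.~\cite{GK89,Hu2}). Its proof uses a barrier of the type introduced in \cite{FM}, with an
added boundary layer.

\begin{lemma} \label{lem-nondeg}
There are $\eps_0\in(0,\kappa/2)$ and $r_0>0$ with the following property.
If $a\in\partial\Omega$, $r\le r_0$ and $m(a,T-r^2)\le\eps_0$, then
$u\le Cr^{-2\beta}$ in $(\overline\Omega\cap B_{r/2}(a))\times[T-r^2,T)$.
\end{lemma}

\begin{proof}
In the set $\Sigma:=(\overline\Omega\cap\overline{B_r(a)})\times[T-r^2,T)$ consider
$$ \bar u:=\eps_1\rho^{-\beta}\bigl(1+\delta e^{-D/\sqrt\rho}\bigr),\qquad
 \rho:=T-t+\omega r^2\Bigl(1-\frac{|x-a|^2}{r^2}\Bigr)^2, $$
where $D(x):=\operatorname{dist}(x,\partial\Omega)$ and $\delta,\omega,\eps_1\in(0,1)$.
If $r_0$ is small, then $D$ is smooth in $\Sigma$, $|\Delta D|\le C\rho^{-1/2}$,
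$|\nabla\rho|^2\le16\omega\rho$ and $|\Delta\rho|\le C\omega$. Hence
$$ \begin{aligned}
 \bar u_t-\Delta\bar u&\geq\eps_1\rho^{-\beta-1}(\beta-C\omega-C\delta)
 &\quad&\hbox{in }\Sigma, \\
 \bar u_\nu-\bar u^q&\geq\eps_1\rho^{-\beta-1/2}(\delta-C\sqrt\omega-2^q\eps_1^{q-1})
 &\quad&\hbox{for }x\in\partial\Omega.
\end{aligned} $$
We choose $\delta$, $\omega$ and $\eps_1$ small, in this order, so that both right-hand sides
are positive. Then we fix $\eps_0<\kappa/2$ with $3\eps_0<2^{-\beta}\eps_1$.

If $r_0$ is small enough, then the second relation in \eqref{mode} gives $m\le2\eps_0$ on
$\partial\Omega\cap\overline{B_{2r}(a)}$ at $t=T-r^2$. By the first relation this inequality
persists for all later times. Now \eqref{upper} implies $m\le3\eps_0$ in $\Sigma$.
If $t=T-r^2$ or $|x-a|=r$, then $\rho\le2(T-t)$, and therefore $u<\bar u$.
The comparison principle gives $u\le\bar u$ in $\Sigma$, and the assertion follows.
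\end{proof}

{\bf Step 3: Conclusion.}
Suppose that $\liminf_{t\to T}\max_{\partial\Omega}m(\cdot,t)<\kappa$. Since
$\int^T(T-t)^{-1}dt=\infty$, \eqref{mode} implies $m\le\eps_0$ on $\partial\Omega$ for $t$ close
to $T$. By Lemma~\ref{lem-nondeg} and the maximum principle, $u$ then stays bounded as $t\to T$,
a contradiction. Together with \eqref{upper} this shows that
$\max_{\partial\Omega}m(\cdot,t)\to\kappa$. Now \eqref{rate} follows from \eqref{upper} and the
inequality $|\nabla u|\geq u^q$ on $\partial\Omega$.

Finally, let $(a_i,t_i)\in\partial\Omega\times(T/2,T)$ and $u(a_i,t_i)\to\infty$, so that
$t_i\to T$. It is sufficient to prove \eqref{ode} along a subsequence.
If $m(a_i,t_i)\geq\eps_0$ for infinitely many $i$, then \eqref{ode} follows from \eqref{mode}.
Assume $m(a_i,t_i)<\eps_0$. Lemma~\ref{lem-nondeg} shows that $m(a_i,T-r_0^2)>\eps_0$ for large
$i$, hence there is $r_i\in(\sqrt{T-t_i},r_0)$ with $m(a_i,T-r_i^2)=\eps_0$.
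The same lemma gives $u(a_i,t_i)\le Cr_i^{-2\beta}$, so $r_i\to0$.

By Step~1, a subsequence of the functions \eqref{resc} with $x_i=a_i$ converges, up to a
rotation, to $U_\theta$, where $\kappa(1+\theta)^{-\beta}=\eps_0$. In particular $\theta>0$.
By Lemma~\ref{lem-nondeg} the functions $u_i$ are uniformly bounded for $|x|<1/2$,
$-2\le t<0$. Parabolic estimates therefore show that $u_i$, $\nabla u_i$ and $\partial_tu_i$
converge at $x=0$ uniformly for $t\in[-1,0)$. The quotients in \eqref{ode} are invariant under
the scaling \eqref{resc}, and for $U_\theta$ they equal $\beta\kappa^{2-2q}$ and $0$ on the
boundary. Evaluating them at $x=0$, $t=(t_i-T)/r_i^2\in(-1,0)$, we obtain \eqref{ode}.
\qed

\end{document}
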